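\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TL}{\mathcal{TL}}
\newcommand{\BN}{\mathbf{BN}}
\newcommand{\BNq}{\mathcal{BN}_{\!q}(\mathbb A)}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\qs}{\mathsf q}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Unification for the colored annular unknot]{A short proof of unification for the colored annular unknot}
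\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, Hogancamp, Putyra and Wehrli proved that the Cooper--Krushkal, Khovanov and Jones--Wenzl models of colored $\mathfrak{sl}_2$ homology agree for the unknot in the quantum annular Bar-Natan category. We give a short proof which uses only the axioms of the Cooper--Krushkal projector. It rests on a Schur lemma: under a mild vanishing condition, the trace of a bounded complex commuting with the projector acts on its annular closure by a scalar. We apply this to the square of the full twist, whose eigenvalues distinguish the colors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{Kh00} was extended to links in a thickened annulus by Asaeda, Przytycki and Sikora \cite{APS04}. Beliakova, Putyra and Wehrli \cite{BPW19} deformed the annular theory so that a cobordism acquires a power of a parameter $q$ when part of it is carried around the annulus. The deformed invariant is a complex over the quantum annular Bar-Natan category. Once $1-q^2$ is invertible, that category is equivalent to the additive closure of the Temperley--Lieb category $\TL$.

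In this setting there are three candidates for the complex of the unknot colored by the $(n+1)$-dimensional simple representation $V_n$ of $U_q(\mathfrak{sl}_2)$. The first is the annular closure $[P_n]$ of the Cooper--Krushkal projector \cite{CK12}, an infinite complex which categorifies the Jones--Wenzl idempotent $p_n$. The second is Khovanov's finite complex $\V_n$, which resolves $V_n$ by tensor powers of $V_1$ \cite{Kh05}. The third is $p_n$ itself, regarded as an object $\im p_n$ of the Karoubi envelope. Beliakova, Hogancamp, Putyra and Wehrli \cite{BHPW23} showed that all three agree. Our purpose is to give a short proof of their theorem.

\begin{itheorem}\label{thm:main}
Let $n\geq1$, let $\Bbbk$ be a commutative ring, and let $q\in\Bbbk^\times$ be such that $1-q^k$ is invertible for $0<k\leq n(n+2)$. Then
\[
[P_n]\ \simeq\ \im p_n\ \simeq\ \V_n\qquad\text{in }\Ch^-(\Kar(\TL)^\oplus).
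\]
\end{itheorem}

The hypothesis in \cite{BHPW23} is that $1-q^k$ be invertible for $0<k\leq 2N$, with $N$ sufficiently large. Theorem~\ref{thm:main} is thus their statement with an explicit $N$. Remark~\ref{rem:range} lowers the bound to $2n$ at the cost of one further citation.

\subsection{The idea of the proof}
The difficulty lies in the first equivalence. Sliding two full twists once around the annulus defines an endomorphism $\gamma$ of every annular closure, and we compute it on $[P_n]$ in two ways. On each chain group, $\gamma$ is the action of a familiar central element of $\TL$, with an eigenvalue $\lambda_m$ for each color $m$. On the whole complex, $\gamma$ is homotopic to the scalar $\lambda_n$, because $P_n$ kills turnbacks. Let $f$ be a polynomial equal to $1$ at $\lambda_n$ and vanishing at the eigenvalues of the smaller colors. Then $f(\gamma)$ is a projection onto $\im p_n$, and it is homotopic to the identity.

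\subsection{Earlier work}
The proof in \cite{BHPW23} introduces Chebyshev systems and shows that they are unique. To recognize the complexes $[P_n]$ as such a system, it builds a $2$-periodic model of $P_n$ by infinite splicing, expands this model in the annulus, and simplifies the result inductively by homological perturbation. We use none of these steps, and we never look at the differential of $P_n$. Our inputs are the axioms of $P_n$, Bar-Natan's functoriality up to sign \cite{BN05}, and the equivalence from \cite{BPW19} which is needed to state the theorem.

Several ideas are borrowed. The equivalence $\V_n\simeq\im p_n$ is proved by Khovanov's induction \cite[Theorem~1]{Kh05}, which also appears in \cite{BHPW23}. The latter paper already combines cyclicity with the idempotency of $P_n$ to control endomorphisms of $[P_n]$. Our traces of complexes are Lefschetz traces; see \cite{PS13} for traces in bicategories and \cite{GHW22} for central objects and horizontal traces. Obtaining idempotents as polynomials in the full twist is classical, and categorified projectors are obtained from full twists in \cite{Roz14,EH18}.

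\subsection{Organization}
Section~\ref{sec:prelim} recalls the categories involved and states the results we quote. Section~\ref{sec:traces} defines traces of complexes and proves the Schur lemma. Sections~\ref{sec:Kh} and~\ref{sec:CK} compare $\im p_n$ with the Khovanov and Cooper--Krushkal models, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We fix $n$, $\Bbbk$ and $q$ as in Theorem~\ref{thm:main}. Until Section~\ref{sec:CK} we only use that $1-q^{2k}$ is invertible for $1\leq k\leq n$. Complexes are cohomological, and $\Hom(X,Y)$ is the complex with differential $g\mapsto d\circ g-(-1)^ag\circ d$ on $\Hom^a$. Chain maps have cohomological degree zero. In a bicategory we write horizontal composition as juxtaposition, so that $X\alpha$ means $\id_X\star\alpha$. Vertical composition is written $\circ$, and associators are suppressed.

\subsection{The Temperley--Lieb category}
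The objects of $\TL$ are the integers $m\geq0$. Its morphisms are linear combinations of flat tangles, a circle having the value $q+q^{-1}$. The \emph{width} of a flat tangle is its number of through-strands, and a flat $(n,n)$-tangle of width less than $n$ is called \emph{narrow}.

For $1\leq m\leq n$ the quantum integer $[m]_q=q^{1-m}(1-q^{2m})/(1-q^2)$ is invertible, so the Jones--Wenzl idempotent $p_m$ exists \cite{Wen87}. It is the sum of $\id_m$ and a combination of tangles of smaller width, and its product with any tangle of smaller width is zero. For $2\leq m\leq n$ put
\[
\iota=(p_{m-1}\otimes\id_1)\circ(\id_{m-2}\otimes\cup),\qquad
\rho=\tfrac{[m-1]_q}{[m]_q}\,(\id_{m-2}\otimes\cap)\circ(p_{m-1}\otimes\id_1).
\]
Wenzl's recursion and the partial trace formula read
\begin{equation}\label{eq:wenzl}
\iota\circ\rho=p_{m-1}\otimes\id_1-p_m,\qquad \rho\circ\iota=p_{m-2}.
\end{equation}

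\subsection{Bar-Natan's bicategory}
The bicategory $\BN$ has the same objects as $\TL$. Its $1$-morphisms are finite direct sums of formally shifted flat tangles $\qs^jT$, and we write $1_m$ for the identity tangle. Its $2$-morphisms are matrices of linear combinations of dotted cobordisms, modulo Bar-Natan's relations with two dots equal to zero \cite{BN05}. The quantum degree $|\cdot|$ is normalized so that a saddle and the identity cobordism $T\to\qs T$ both have degree $1$. Differentials always have quantum degree zero.

We use three standard facts. A circle can be removed by the delooping isomorphism $\bigcirc\cong\qs\emptyset\oplus\qs^{-1}\emptyset$. Up to a shift, $\Hom(T,X)\cong\Hom(1,T^\vee X)$, where $T^\vee$ is the reflection of $T$. Finally, $\BN$ is defined over $\mathbb Z$, where its groups of $2$-morphisms are free and a handle equals twice a dot.

A bounded complex $Z$ over $\BN$ has an Euler characteristic $\chi(Z)=\sum_j(-1)^jZ^j$ in $\TL$, where $\qs$ is replaced by $q$. Let $\llbracket D\rrbracket$ be the formal Khovanov complex of an oriented tangle diagram $D$. For a single crossing of sign $\pm$, our grading convention gives
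\begin{equation}\label{eq:skein}
\chi\llbracket D\rrbracket=q^{\mp1}\,(\text{oriented smoothing})-q^{\mp2}\,(\text{unoriented smoothing}).
\end{equation}

\begin{theorem}[{\cite[Theorems 1, 2 and 5]{BN05}}]\label{thm:BN}
Over $\mathbb Z$, the complex $\llbracket D\rrbracket$ is compatible with composition of tangles, and an oriented tangle cobordism in four-space induces a chain map. Up to homotopy and sign, this map depends only on the isotopy class of the cobordism relative to its boundary and respects both compositions. An isotopy of tangles induces a homotopy equivalence of quantum degree zero, and a cobordism $S\subset I^3$ between flat tangles induces $S$ itself.
\end{theorem}

\subsection{The quantum horizontal trace}
The quantum annular Bar-Natan category $\BNq$ is the additive closure of the following category \cite{BPW19}. There is an object $[X]$ for each $1$-morphism $X\colon l\to l$. Given also $Y\colon m\to m$, the morphisms $[X]\to[Y]$ are spanned by symbols $[R,\alpha]$, linear in $\alpha$, where $R\colon l\to m$ and $\alpha\colon RX\to YR$. They are subject to the relation
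\begin{equation}\label{eq:trace}
[R,\;Y\tau\circ\beta]=q^{|\tau|}\,[R',\;\beta\circ\tau X]
\end{equation}
for $\beta\colon RX\to YR'$ and homogeneous $\tau\colon R'\to R$. Composition is given by
\[
[R',\alpha']\circ[R,\alpha]=[R'R,\;\alpha'R\circ R'\alpha].
\]
It follows from \eqref{eq:trace} that $[\qs R,\alpha]=q[R,\alpha]$, and that $[R\oplus R',\alpha]$ is the sum of the symbols of the two diagonal entries of $\alpha$. The assignments $X\mapsto[X]$ and $\alpha\mapsto[1,\alpha]$ form a linear functor, which we apply to complexes termwise.

\begin{theorem}[{\cite[\S6.2]{BPW19}}]\label{thm:BPW}
The functor $m\mapsto[1_m]$, $T\mapsto[T,\id_T]$ induces an equivalence $\TL^\oplus\simeq\BNq$, where objects of $\TL^\oplus$ carry formal grading shifts.
\end{theorem}

In \cite{BPW19} one also sets to zero a dot on a component containing an essential circle. This relation is automatic here, since carrying the dot around the annulus multiplies it by $q^{\pm2}$.

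We identify the two categories from now on. If the annular closure of a flat tangle $T$ has $l$ essential circles, then isotopy and delooping identify $[T]$ with a sum of shifts of the object $l$. For narrow $T$ we have $l<n$ and $l\equiv n\pmod 2$.

\subsection{The Cooper--Krushkal projector}

\begin{theorem}[{\cite[\S3]{CK12}}]\label{thm:CK}
There is a complex
\[
P=P_n=(\cdots\to P^{-2}\to P^{-1}\to P^0=1_n)
\]
over $\BN$ such that $P^i$ is a sum of shifted narrow tangles for $i<0$, and $TP\simeq0\simeq PT$ for every narrow $T$. It is unique up to homotopy equivalence.
\end{theorem}

Cooper and Krushkal work with the dual complex; we follow the direction used in \cite{BHPW23}. Since $[-]$ preserves homotopy equivalences, we may fix one such $P$.

\section{Traces of complexes}\label{sec:traces}

\subsection{The Lefschetz trace}

\begin{definition}
Let $X\colon l\to l$ and $Y\colon m\to m$ be $1$-morphisms, and let $Z$ be a bounded complex of $1$-morphisms $l\to m$. The \emph{trace} of $\alpha\in\Hom^0(ZX,YZ)$ is
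\[
[Z,\alpha]:=\sum_j(-1)^j\,[Z^j,\alpha^j]\ \colon\ [X]\to[Y].
\]
\end{definition}

For example, if $X=Y=1_m$, then $[Z,\id]=\chi(Z)$.

\begin{lemma}\label{lem:trace}
\leavevmode
\begin{enumerate}
\item The trace of a null-homotopic map is zero.
\item Let $u\colon Z\to Z'$ be a homotopy equivalence of bounded complexes, of quantum degree zero. If $\alpha$ and $\alpha'$ are chain maps with $Yu\circ\alpha\simeq\alpha'\circ uX$, then $[Z,\alpha]=[Z',\alpha']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $h^j\colon Z^jX\to YZ^{j-1}$, relation \eqref{eq:trace} gives $[Z^j,Yd\circ h^j]=[Z^{j-1},h^j\circ dX]$. So the terms in the trace of $Yd\circ h+h\circ dX$ cancel in pairs, which proves (1). If $v$ is a homotopy inverse of $u$, then (1) and \eqref{eq:trace} give
\[
[Z,\alpha]=[Z,\;Yv\circ\alpha'\circ uX]=[Z',\;\alpha'\circ uX\circ vX]=[Z',\alpha'].\qedhere
\]
\end{proof}

\subsection{A Schur lemma}
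We begin with a standard property of the projector (compare \cite{CK12,Hog19}).

\begin{lemma}\label{lem:end}
Every chain map $P\to P$ of quantum degree zero is homotopic to a scalar. For all $1$-morphisms $X,Y\colon n\to n$, the complex $\Hom(XP,PY)$ has no cohomology in positive degrees.
\end{lemma}

\begin{proof}
For narrow $T$, the complex $\Hom(T,P)\cong\Hom(1_n,T^\vee P)$ is contractible. As $P/P^0$ is bounded above with narrow terms, $\Hom(P/P^0,P)$ is acyclic: one builds a null-homotopy of a cycle term by term, starting at the top. Hence restriction $\End(P)\to\Hom(1_n,P)$ is a quasi-isomorphism. Its target vanishes in positive cohomological degrees, and in bidegree $(0,0)$ it is spanned by the identity of $1_n$. This proves the first claim, and the second for $X=Y=1_n$. By delooping, it remains to treat the case where $X$ or $Y$ is narrow, and then $\Hom(XP,PY)$ is contractible.
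\end{proof}

\begin{proposition}[Schur lemma]\label{prop:schur}
Let $Z$ be a bounded complex of $1$-morphisms $n\to n$, and let $c_i\colon ZP^i\to P^iZ$ be chain maps of quantum degree zero. Suppose that
\begin{enumerate}
\item[(a)] $d_PZ\circ c_i\simeq c_{i+1}\circ Zd_P$ for all $i$;
\item[(b)] $\Hom(ZP^i,P^{i'}Z)$ has no cohomology in negative degrees whenever $i<i'$.
\end{enumerate}
Then the traces $[Z,c_i]$ form a chain map $[P]\to[P]$ homotopic to $\mu\cdot\id$, where $\mu\in\Bbbk$ is the coefficient of $\id_n$ in $[Z,c_0]\in\TL(n,n)$.
\end{proposition}

\begin{proof}
All maps in this proof have quantum degree zero. Consider the double complex
\[
\HH^{a,b}:=\prod_i\Hom^a(ZP^i,P^{i+b}Z)=\bigoplus_j\Hom^b(Z^jP,PZ^{j+a}).
\]
The first description gives a differential $\partial$ which raises $a$, and the second gives a differential $\delta$ which raises $b$. These commute. By (b), $\partial$ is exact where $a<0<b$. By Lemma~\ref{lem:end}, $\delta$ is exact where $b>0$.

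We claim that if $b\geq0$ and $x\in\HH^{-b,b}$ satisfies $\delta x\in\im\partial$, then $x\in\ker\delta+\im\partial$. For large $b$ we have $\HH^{-b,b}=0$ because $Z$ is bounded, so we may use descending induction. Write $\delta x=\partial y$ with $y\in\HH^{-b-1,b+1}$. Then $\partial\delta y=0$, so $\delta y\in\im\partial$. By induction and the exactness of $\delta$, we can write $y=\delta z+\partial w$. It follows that $\delta(x-\partial z)=0$, which proves the claim.

By (a), the claim applies to $(c_i)\in\HH^{0,0}$. By Lemma~\ref{lem:trace}(1), subtracting an element of $\im\partial$ does not change the traces $[Z,c_i]$. We may therefore compute them from an element of $\ker\delta$, that is, from a family of chain maps $Z^jP\to PZ^j$.

Now deloop each $Z^j$. The endomorphism $([Z,c_i])_i$ becomes a finite linear combination of endomorphisms $[T,g]$, where $T$ is narrow or equal to $1_n$, and $g\colon TP\to PT$ is a chain map. The operation $g\mapsto[T,g]$, applied componentwise, commutes with the differentials. So $[T,g]$ is a chain map. It is null-homotopic if $T$ is narrow, since then $TP\simeq0$, and it is homotopic to a scalar if $T=1_n$, by Lemma~\ref{lem:end}. Hence $([Z,c_i])_i\simeq\mu\cdot\id$ for some $\mu\in\Bbbk$.

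In degree zero, this homotopy shows that $[Z,c_0]-\mu\cdot\id_n$ factors through $[P^{-1}]$. It is therefore a combination of narrow tangles, which identifies $\mu$.
\end{proof}

\section{The Khovanov model}\label{sec:Kh}

A \emph{$k$-pairing} of $m$ points on a line is a set of $k$ disjoint pairs of adjacent points. The complex $\V_m$ has one copy of the object $m-2k$ in degree $-k$ for each $k$-pairing. Its differential is a sum over the ways of forgetting a pair. Each summand is the cup which creates that pair, multiplied by $(-1)^r$, where $r$ is the number of pairs to its right. Since $p_m$ kills cups, it defines a chain map $\pi_m\colon\V_m\to\im p_m$.

\begin{proposition}\label{prop:Kh}
For $m\leq n$, the map $\pi_m$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We follow \cite[Theorem~1]{Kh05} and use induction, the cases $m\leq1$ being trivial. Sorting pairings according to whether the last point is paired gives
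\[
\V_m=\Cone(u\colon\V_{m-2}\to\V_{m-1}\otimes1),
\]
where $u$ adds a cup on the right. We have $(\pi_{m-1}\otimes\id_1)\circ u=\iota\circ\pi_{m-2}$. By induction, the resulting map
\[
\V_m\longrightarrow\Cone(\iota\colon\im p_{m-2}\to\im p_{m-1}\otimes1)
\]
is a homotopy equivalence. By \eqref{eq:wenzl}, $\iota$ is the inclusion of a direct summand with complement $\im p_m$. So $p_m$ defines a homotopy equivalence $\Cone(\iota)\to\im p_m$, and the composite is $\pi_m$.
\end{proof}

\section{The Cooper--Krushkal model}\label{sec:CK}

\subsection{Sliding the full twist}
Give the complement of each flat tangle, and of each cobordism between flat tangles, the checkerboard coloring whose leftmost region is white. Orient the tangle or cobordism as the boundary of the black part. The endpoints are then oriented alternately. Let $F_m$ be the formal Khovanov complex of the left-handed full twist on $m$ strands oriented in this way, and put
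\[
Z_m:=F_mF_m.
\]
The square is taken only to cancel the signs in Theorem~\ref{thm:BN}.

\begin{lemma}\label{lem:slide}
For all $1$-morphisms $X\colon l\to m$ there are homotopy equivalences $c_X\colon Z_mX\to XZ_l$ of quantum degree zero, with $c_{1_m}=\id$, such that
\begin{enumerate}
\item $c_Y\circ Z_m\alpha\simeq\alpha Z_l\circ c_X$ for every $2$-morphism $\alpha\colon X\to Y$;
\item $c_{XY}\simeq Xc_Y\circ c_XY$ whenever $X$ and $Y$ are composable.
\end{enumerate}
Moreover, for $X,Y\colon l\to m$ the cohomology of $\Hom(Z_mX,YZ_l)$ lies in degree zero.
\end{lemma}

\begin{proof}
It suffices to treat flat tangles over $\mathbb Z$, and then to extend to shifts, direct sums and coefficients in $\Bbbk$. We omit the subscripts of $F$.

Place a flat tangle $T$ in the cylinder $D^2\times\mathbb R$ and extend its ends vertically. Twist the cylinder through one full turn along a short interval of heights, and move this interval from above $T$ to below $T$. This isotopy induces a homotopy equivalence $b_T\colon FT\to TF$, and we may take $b_{1_m}=\id$. Since $F$ is invertible up to homotopy, with inverse given by the opposite twist, we obtain
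\begin{equation}\label{eq:hom}
\Hom(FT,T'F)\simeq\Hom(FT,FT')\simeq\Hom(T,T').
\end{equation}

The ambient isotopy does not depend on $T$. So performing an undotted cobordism $S\colon T\to T'$ before the slide or after it gives isotopic cobordisms. Also, sliding the twist past a composite $TU$ means sliding it past $T$ and then past $U$. Theorem~\ref{thm:BN} therefore gives
\begin{equation}\label{eq:signs}
b_{T'}\circ FS\simeq\pm\,SF\circ b_T,\qquad b_{TU}\simeq\pm\,Tb_U\circ b_TU.
\end{equation}
The first relation also holds if $S$ carries $k$ dots. Indeed, $2^kS$ equals an undotted cobordism, and the group of homotopy classes in question is torsion-free by \eqref{eq:hom}.

Now put $c_T:=b_TF\circ Fb_T$. Applying the first relation of \eqref{eq:signs} twice gives (1) for $\alpha=S$, because the same sign occurs both times. The general case follows by linearity. Applying the second relation twice, and then the interchange law, gives
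\begin{align*}
c_{TU}&\simeq Tb_UF\circ b_TUF\circ FTb_U\circ Fb_TU\\
&=Tb_UF\circ TFb_U\circ b_TFU\circ Fb_TU=Tc_U\circ c_TU.
\end{align*}
The last assertion follows from \eqref{eq:hom} with $Z$ in place of $F$.
\end{proof}

\subsection{The twist in the annulus}
For $X\colon m\to m$ define $\gamma_{[X]}:=[Z_m,c_X]\in\End([X])$.

\begin{lemma}\label{lem:natural}
The maps $\gamma_{[X]}$ commute with all morphisms of $\BNq$.
\end{lemma}

\begin{proof}
Let $[R,\alpha]\colon[X]\to[Y]$, where $R\colon l\to m$. By the definition of composition,
\[
\gamma_{[Y]}\circ[R,\alpha]=[Z_mR,\;c_YR\circ Z_m\alpha],\qquad
[R,\alpha]\circ\gamma_{[X]}=[RZ_l,\;\alpha Z_l\circ Rc_X].
\]
Lemma~\ref{lem:slide} gives
\[
Yc_R\circ(c_YR\circ Z_m\alpha)\simeq c_{YR}\circ Z_m\alpha\simeq\alpha Z_l\circ c_{RX}\simeq(\alpha Z_l\circ Rc_X)\circ c_RX.
\]
The two traces are therefore equal, by Lemma~\ref{lem:trace}(2) with $u=c_R$.
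\end{proof}

Thus $\gamma$ is a natural endomorphism of the identity functor of $\TL^\oplus$. On the object $m$ it equals $[Z_m,\id]=\chi(Z_m)$. The only resolution of $Z_m$ of width $m$ is the one in which every smoothing is vertical. Of the $2m(m-1)$ crossings of $Z_m$, exactly $4\lfloor m^2/4\rfloor$ involve oppositely oriented strands. These are positive, and by \eqref{eq:skein} each contributes $-q^{-2}$ to this resolution. The other crossings are negative, and each contributes $q$. Hence
\begin{equation}\label{eq:lambda}
\gamma_m=\lambda_m\,\id_m+(\text{tangles of smaller width}),\qquad\lambda_m:=q^{\,2m(m-1)-12\lfloor m^2/4\rfloor}.
\end{equation}

From now on, $l$ and $m$ range over the nonnegative integers with the same parity as $n$. For $l<n$ we have $\lambda_l/\lambda_n=q^{\,n(n+2)-l(l+2)}$, so $\lambda_n-\lambda_l$ is invertible by the hypothesis of Theorem~\ref{thm:main}. Put
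\[
f(x):=\prod_{l<n}\frac{x-\lambda_l}{\lambda_n-\lambda_l}\ \in\Bbbk[x].
\]

\begin{lemma}\label{lem:poly}
We have $f(\gamma_m)=0$ for $m<n$, and $f(\gamma_n)=p_n$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\prod_{l\leq m}(\gamma_m-\lambda_l)=0$. By \eqref{eq:lambda}, $\gamma_m-\lambda_m$ is a combination of tangles which factor through smaller objects. By naturality and induction, the product of the remaining factors kills each of these tangles. This proves the first claim.

Naturality now shows that $f(\gamma_n)$ kills every narrow tangle, and hence kills $\id_n-p_n$. Since $\gamma_np_n=\lambda_np_n$, we conclude that $f(\gamma_n)=f(\gamma_n)p_n=f(\lambda_n)p_n=p_n$.
\end{proof}

\subsection{The quantum trace of $P_n$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:slide}, the complex $Z_n$ and the maps $c_i:=c_{P^i}$ satisfy the hypotheses of Proposition~\ref{prop:schur}. Together with \eqref{eq:lambda}, this gives $\gamma\simeq\lambda_n\cdot\id$ on $[P]$. Therefore
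\[
f(\gamma)\ \simeq\ f(\lambda_n)\cdot\id\ =\ \id_{[P]}.
\]
On the other hand, Lemma~\ref{lem:poly} shows that the chain map $f(\gamma)$ is zero on $[P^i]$ for $i<0$ and is $p_n$ on $[P^0]$. So it is an idempotent whose image is $\im p_n$, placed in degree zero. The inclusion $\im p_n\to[P]$ and the projection $[P]\to\im p_n$ have composites $\id_{\im p_n}$ and $f(\gamma)\simeq\id_{[P]}$. Thus $[P]\simeq\im p_n$, and Proposition~\ref{prop:Kh} completes the proof.
\end{proof}

\begin{remark}\label{rem:range}
The bound $n(n+2)$ can be lowered by quoting a deeper result. Hogancamp \cite[\S1.1]{Hog19} constructed a bounded complex $K$, defined over $\mathbb Z$, such that $KT\simeq0$ for all narrow $T$ and
\[
\chi(K)=\kappa\,p_n,\qquad\kappa=\prod_{k=2}^n(1-q^{2k}).
\]
Take $Z=K$, $c_0=\id$, and $c_i=0$ for $i<0$. Both hypotheses of Proposition~\ref{prop:schur} hold, because $KP^i$ is contractible for $i<0$. Hence $\kappa p_n$, placed in degree zero, is a chain endomorphism of $[P]$ homotopic to $\kappa\cdot\id$. Dividing by $\kappa$, we conclude as above. So Theorem~\ref{thm:main} holds whenever $1-q^{2k}$ is invertible for $1\leq k\leq n$.

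We used the full twist in the main proof because $K$ is assembled from complexes of the same kind as those behind the periodic model of \cite{BHPW23}.
\end{remark}

\end{document}
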